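\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.54cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\ }{\ $\blacksquare$\par\medskip}
\title{Painting Embeddings with Distant Faces Below the Ratio Five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Thomassen's proof that planar graphs are 5-choosable shows that every vertex can be given $m$ colors from a list of size $5m$, even if the lists are revealed online. We prove that the ratio five can be lowered, in the online setting and on every surface. If $G$ is embedded on a surface of Euler genus $g$ with edge-width $\Omega(\log g)$, and $m$ is large in terms of $g$, then $G$ is $(\lceil 4.97m\rceil,m)$-paintable. If the face-width is $\Omega(\log g)$, we may also allow any number of faces, pairwise at distance $\Omega(\log g)$, each with one precolored vertex and with lists of size $3.97m$ on its other vertices. It follows that the strong fractional paint number of the planar graphs is less than five, and that replacing each vertex of a planar graph by a clique of large size $m$ gives a $\lceil 4.97m\rceil$-choosable graph. The result is an online strengthening of a conjecture of Zhu from 2017.
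\end{abstract}

\section{Background}

Graphs are finite and simple, and surfaces are compact, connected and without boundary. A graph $G$ is \emph{$(k,m)$-choosable} if, whenever each vertex has a list of $k$ colors, one can select $m$ colors from each list so that adjacent vertices get disjoint sets. We study the online form of this notion, which goes back to Schauz \cite{Sch}.

\begin{defn}
Let $f:V(G)\to\mathbb N$. In the \emph{$(f,m)$-painting game}, each vertex $v$ starts with $f(v)$ tokens. In each round, Lister \emph{presents} a set $U$ of vertices that still have tokens, each of these vertices loses a token, and Painter \emph{picks} an independent subset of $U$. We call $G$ \emph{$(f,m)$-paintable} if Painter can ensure that every vertex which runs out of tokens has been picked at least $m$ times.
\end{defn}

A $(k,m)$-paintable graph is $(k,m)$-choosable, since Lister may go through the colors in order and present the vertices whose lists contain the current color.

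Thomassen \cite{Tho} proved that planar graphs are 5-choosable. His argument extends to $(5m,m)$-choosability \cite{Voi} and to painting \cite{Sch}. For a single graph, the best ratio $k/m$ is the fractional chromatic number, both offline \cite{ATV} and online \cite{Gut}. This is at most four for a planar graph, but the required $m$ depends on the graph. Zhu \cite{Zhu} showed that no single $m$ achieves the ratio four for all planar graphs. His lower bound of $38/9$ was raised to $13/3$ by Xu and Zhu \cite{XZ} and to $22/5$ by Chappell \cite{Cha}.

In the other direction, Zhu conjectured that there is an $m$ for which every planar graph is $(5m-1,m)$-choosable and, more strongly, that every planar graph is $(9,2)$-choosable. The first conjecture is recorded again in \cite{HX}. The closest result that we know is due to Han and Zhu \cite{HZ2}: planar graphs are $(9,2)$-paintable if each picked set may induce a matching.

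The \emph{edge-width} of an embedding is the least length of a noncontractible cycle. Its \emph{face-width} is the least number of points in which a noncontractible closed curve meets the graph. Each is infinite if no such cycle or curve exists. Embeddings of large edge-width are 5-choosable \cite{DKM} and 5-paintable \cite{HZ1}. For choosability, edge-width logarithmic in the genus suffices \cite{PT}.

Thomassen's theorem also survives distant anomalies. Precolored vertices are treated in \cite{DLMP}. Faces which have a precolored edge and otherwise have 3-lists are treated by Postle and Thomas \cite{PT2} in the plane, and by Nevin \cite{Nev} on all surfaces, with face-width and distances exponential in the genus. In all of these results the ratio is five. Our main result has the form of Nevin's theorem, but it is online and its ratio is less than five.

\begin{theorem}\label{main}
There is a constant $c$ such that, for every $g\geq 0$, there is an $m_0$ with the following property. Let $m\ge m_0$, and let $G$ be an embedding of face-width at least $c\log(g+2)$ on a surface of Euler genus $g$. Let $F_1,\ldots,F_r$ be facial subgraphs of $G$, pairwise at distance at least $c\log(g+2)$, and let $p_i\in V(F_i)$ for each $i$. Let $f:V(G)\to\mathbb N$ satisfy the following.
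\begin{enumerate}[label=\arabic*)]
\item $f(v)\geq 4.97m$ for each vertex $v$ lying in none of $F_1,\ldots,F_r$.
\item For each $i$, $f(p_i)\geq m$, and $f(v)\geq 3.97m$ for each $v\in V(F_i)\setminus\{p_i\}$.
\end{enumerate}
Then $G$ is $(f,m)$-paintable. If $r=0$, face-width may be replaced by edge-width.
\end{theorem}

The \emph{strong fractional paint number} of a class \cite{XZ} is the infimum of the reals $\rho$ such that all its members are $(k,m)$-paintable whenever $k/m\geq\rho$. We write $G[K_m]$ for the graph obtained by replacing each vertex of $G$ by an $m$-clique and each edge by a complete bipartite graph.

\begin{cor}\label{planar}
For all sufficiently large $m$ and all planar graphs $G$, the graph $G$ is $(\lceil 4.97m\rceil,m)$-paintable and the graph $G[K_m]$ is $\lceil 4.97m\rceil$-choosable. Furthermore, the strong fractional paint number of the class of planar graphs is less than five.
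\end{cor}

In particular, Zhu's first conjecture holds even online. The statement about $G[K_m]$ allows the $m$ copies of a vertex to have different lists, and its proof uses the online result. We do not reach the ratio $9/2$ of Zhu's second conjecture, and Theorem \ref{main} gives nothing for small $m$.

Below the ratio five, the precolored vertices $p_i$ cannot be replaced by precolored edges. To see this, take a wheel with rim $xx'y'y$ and center $z$, and precolor $x,x'$ by disjoint $m$-sets $X,X'$. Let $D$ be a set of $3m-1$ further colors. Give $y,y',z$ the lists $X\cup D$, $X'\cup D$ and $X\cup X'\cup D$ respectively. The triangle $yy'z$ then has too few colors.

\section{Two Black Boxes}

We use two substantial results without proof. The first is the Four Color Theorem \cite{RSST}.

\begin{theorem}\label{fct}
Every planar graph is 4-colorable.
\end{theorem}

The second is the padded decomposition theorem for graphs of bounded genus, due to Lee and Sidiropoulos \cite{LS}. See \cite{AGGNT} for a version covering all surfaces. We only need padding of radius one. Here $N[v]$ denotes the closed neighborhood of $v$.

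\begin{theorem}\label{pad}
There is a constant $c_0$ with the following property. Let $g\geq 0$ and $0<\eta<1$, and put $R(g,\eta):=\lceil c_0\eta^{-1}\log(g+2)\rceil$. For each graph $H$ of Euler genus at most $g$, there is a random partition of $V(H)$ such that
\begin{enumerate}[label=\arabic*)]
\item any two vertices in the same part are at distance at most $R(g,\eta)$ in $H$; and
\item for each vertex $v$, the set $N[v]$ lies in a single part with probability at least $1-\eta$.
\end{enumerate}
\end{theorem}

We also use two standard facts. First, a graph of Euler genus at most $g$ on $n$ vertices has at most $3n+3g$ edges, and at most $2n+2g$ edges if it is bipartite. Second, in an embedding of edge-width greater than $2\ell+1$, every connected subgraph of radius at most $\ell$ is planar. Indeed, the fundamental cycles of a breadth-first spanning tree of the subgraph are contractible, so the subgraph lifts to the universal cover.

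\section{The Structure and Main Technical Results of this Paper}

The proof passes through a version of the game in which Painter may divide a round.

\begin{defn}
In a round of the \emph{fractional game} on a graph $H$, Lister presents a set $U\subseteq V(H)$ and a real \emph{mass} $\mu>0$. Painter distributes this mass among the independent subsets of $U$, including the empty set. The \emph{exposure} of a vertex is the total mass of the rounds in which it has been presented. Its \emph{gain} is the total mass that has been given to sets containing it.

For $f,d:V(H)\to\mathbb R_{\geq 0}$, an \emph{$(f,d)$-strategy} for Painter ensures that, after every round, each vertex $v$ of exposure at least $f(v)$ has gain at least $d(v)$. We call $d(v)$ the \emph{demand} of $v$.
\end{defn}

The lower bounds in \cite{Zhu,XZ} glue many planar graphs along two vertices, which then behave as if they were precolored. This suggests the following definition.

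\begin{defn}
A real $a\in[4,5]$ is \emph{admissible} if, for every planar graph $G$ and every edge $uv$ of $G$, the graph $G-u-v$ has an $(f,1)$-strategy, where $f(y):=a-|N(y)\cap\{u,v\}|$.
\end{defn}

\begin{theorem}\label{adm}
The number $149/30=4.966\ldots$ is admissible.
\end{theorem}

Our second technical result shows that admissibility is all that is needed, and that it yields a value of $m$ independent of the size of the graph. A vertex set $P$ is \emph{$D$-scattered} if each component of $G[P]$ has at most two vertices and distinct components are at distance greater than $D$ in $G$.

\begin{theorem}\label{transfer}
Let $a_0$ be admissible and let $a>a_0$. There is a constant $c$ such that, for every $g$, there is an $m_0$ with the following property. Let $m\geq m_0$ and $k:=\lceil am\rceil$. Let $G$ be an embedding of edge-width at least $c\log(g+2)$ on a surface of Euler genus $g$, and let $P\subseteq V(G)$ be $c\log(g+2)$-scattered.

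Suppose that the vertices of $P$ have $m$ tokens, that all other vertices have $k$ tokens, and that Lister never presents two adjacent vertices of $P$ together. Then Painter can pick each vertex of $P$ whenever it is presented, and pick each other vertex at least $m$ times by the time it runs out of tokens.
\end{theorem}

Section \ref{secfrac} collects operations on fractional strategies. In Section \ref{sectwo}, we prove Theorem \ref{adm} by averaging three strategies.

The main difficulty in Theorem \ref{transfer} comes from vertices of large degree, near which a fractional strategy cannot be rounded accurately. In Section \ref{seclev}, we arrange the vertices in levels. Any bounded range of levels induces a graph of bounded degree, and a small ball below a given level sees at most two vertices above that level. In Section \ref{secround}, we round fractional strategies online in graphs of bounded degree. In Section \ref{secend}, we construct Painter's strategy from the top level downward. The key point is that each vertex suffers a rounding loss only twice, however many levels there are.

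\section{Fractional Strategies and Their Properties}\label{secfrac}

An $(f,d)$-strategy remains valid if we increase $f$, decrease $d$, or pass to a subgraph. It can be \emph{capped} so that the gain of each vertex $v$ never exceeds $d(v)$: we simulate the original strategy and move any excess mass from sets $I\ni v$ to the sets $I\setminus\{v\}$. By rescaling masses, it also yields an $(sf,sd)$-strategy for each $s>0$.

\begin{lemma}\label{ops}
The following hold for every graph $H$.
\begin{enumerate}[label=\arabic*)]
\item If $I$ is a random independent set of $H$ and $d(v)=f(v)\Pr[v\in I]$ for all $v$, then $H$ has an $(f,d)$-strategy.
\item If $H$ has $(f,d_i)$-strategies for finitely many $d_i$, and $d$ is a convex combination of the $d_i$, then $H$ has an $(f,d)$-strategy.
\item Let $X\subseteq V(H)$, and put $f'(y):=f(y)-\sum_{x\in N(y)\cap X}d(x)$ for $y\notin X$. If $H[X]$ has an $(f,d)$-strategy and $H-X$ has an $(f',d)$-strategy, then $H$ has an $(f,d)$-strategy.
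\end{enumerate}
\end{lemma}

\begin{proof}
For 1), distribute the mass according to the law of $I\cap U$. This is the idea behind \cite{ATV,Gut}. For 2), run all the strategies and take the corresponding convex combination of their responses.

For 3), run the capped strategy for $H[X]$ on $U\cap X$. For each set $I$ which receives mass $\mu_I>0$, present $U\setminus(X\cup N(I))$ with mass $\mu_I$ to the strategy for $H-X$, and add $I$ to each set in its response. A vertex $y\notin X$ misses at most $\sum_{x\in N(y)\cap X}d(x)$ of its exposure in this way.
\end{proof}

Repeated use of 3) gives a \emph{greedy} $(f,d)$-strategy whenever the vertices can be ordered so that each $f(y)$ is at least $d(y)$ plus the demands of the earlier neighbors of $y$.

The next lemma is Thomassen's induction \cite{Tho}, in the online form of \cite{Sch}. A \emph{near-triangulation} is a plane graph with an outer cycle in which all bounded faces are triangles.

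\begin{lemma}\label{thom}
Let $K$ be a near-triangulation with outer cycle $C$, let $p_1p_2\in E(C)$, and let $d>0$ be a constant. Write $n(y):=|N(y)\cap\{p_1,p_2\}|$. Put $f(y):=(3-n(y))d$ if $y\in V(C)$, and $f(y):=(5-n(y))d$ otherwise. Then $K-p_1-p_2$ has an $(f,d)$-strategy.
\end{lemma}

\begin{proof}
We use induction on $|V(K)|$. The case where $K$ is a triangle is trivial. Suppose that $C$ has a chord $q_1q_2$, and let $K_1,K_2$ be its two sides, where $p_1p_2\in E(K_1)$. Apply induction to $K_1$ with the edge $p_1p_2$ and to $K_2$ with the edge $q_1q_2$, and combine the two strategies by 3) of Lemma \ref{ops}.

Now suppose that $C$ is chordless. Let $p_2,p_1,v,v'$ be consecutive on $C$, where possibly $v'=p_2$, and let $T$ be the set of neighbors of $v$ outside $C$. Then $K-v$ is a near-triangulation whose outer cycle has vertex set $(V(C)\setminus\{v\})\cup T$. We have $f(v)=d$ if $v'=p_2$, and $f(v)=2d$ otherwise.

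Splitting one round if necessary, call the rounds which make up the first $f(v)$ units of the exposure of $v$ \emph{reserved}. Run the capped strategy for $K-v$ given by induction, withholding the vertices of $T$ from it in reserved rounds. In reserved rounds, add $v$ to each set of the response which does not contain $v'$.

Each vertex of $T$ misses at most $2d$ of its exposure, which the induction allows. If $v'\neq p_2$, then the gain of $v'$ is at most $d$. So in either case $v$ gains at least $d$ during the reserved rounds.
\end{proof}

\begin{cor}\label{short}
Let $Z$ be a cycle of length three or four in a plane graph $G$, let $Y$ be the set of vertices strictly inside $Z$, and let $d>0$. For $y\in Y$, write $j(y):=|N(y)\cap V(Z)|$. Put $f(y):=d$ if $Z$ is a triangle and $j(y)=3$, and $f(y):=(5-j(y))d$ otherwise. Then $G[Y]$ has an $(f,d)$-strategy.
\end{cor}

\begin{proof}
Assume that $Y\neq\varnothing$, and delete all chords of $Z$ and all vertices outside $Z$. Choose an edge $p_1p_2$ of $Z$ and contract $Z-p_1-p_2$ to a vertex $\omega$, so that $\omega p_1p_2$ bounds the outer face. Add edges to obtain a triangulation, and delete $\omega$. We obtain a near-triangulation whose outer cycle contains $p_1p_2$ and every vertex of $Y$ with a neighbor in $Z-p_1-p_2$.

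Let $n(y)$ count the neighbors of $y$ in $\{p_1,p_2\}$ in $G$. If $y$ has a neighbor in $Z-p_1-p_2$, then $f(y)\geq(3-n(y))d$. Otherwise $f(y)=(5-n(y))d$. The added edges only lower the requirements of Lemma \ref{thom}, so that lemma applies.
\end{proof}

\section{Two Precolored Vertices}\label{sectwo}

This section is devoted to Theorem \ref{adm}.

\begin{proof}[Proof of Theorem \ref{adm}]
Let $a:=149/30$. By adding vertices and edges, we may assume that $G$ is a plane triangulation on at least four vertices, with $uv$ on its outer face. Put $H:=G-u-v$. Let $A$, $B$ and $C$ be the sets of vertices of $H$ with exactly two, one and zero neighbors in $\{u,v\}$ respectively. Thus $f$ takes the values $a-2$, $a-1$ and $a$ on these sets.

We call a triple of reals \emph{feasible} if $H$ has an $(f,d)$-strategy where $d$ takes these three values on $A$, $B$ and $C$ respectively. We find three feasible triples, which favor $C$, $B$ and $A$ in turn.

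\begin{claim}\label{c1}
The triple $\left(\frac{a-2}{4},\frac{a-1}{4},\frac a4\right)$ is feasible.
\end{claim}

\begin{claimproof}
Apply 1) of Lemma \ref{ops} to a uniformly random class of a 4-coloring of $H$.
\end{claimproof}

\begin{claim}\label{c2}
The triple $\left(\frac{a-2}{3},\frac{a-1}{3},\frac a9\right)$ is feasible.
\end{claim}

\begin{claimproof}
Let $O:=H[A\cup B]$. Since $G$ is a triangulation, the union of $u$, $v$ and all open edges and faces incident with them is the outer face of $O$. So $O$ is outerplane, its bounded faces are bounded by induced cycles, and every vertex of $C$ lies in one of these faces. Let $Y$ be the set of vertices lying inside triangular bounded faces of $O$.

We construct a random independent set of $H-Y$ which contains each vertex of $O$ with probability $1/3$ and each other vertex with probability $1/9$. Consider a bounded face of $O$ with boundary cycle $Z$ of length $\ell\geq 4$, and let $H_Z$ be the subgraph of $H$ in its closure. Since $\lfloor\ell/2\rfloor/\ell\geq 2/5$, there is a random independent set of $Z$ which contains each vertex of $Z$ with probability exactly $2/5$. Use this set with probability $5/9$. Otherwise use a uniformly random class of a 4-coloring of $H_Z$. Each vertex of $Z$ is then chosen with probability $\frac59\cdot\frac25+\frac49\cdot\frac14=\frac13$, and each vertex inside $Z$ with probability $\frac19$. On a triangular face, an edge lying on no bounded face, or an isolated vertex of $O$, choose at most one vertex, each with probability $1/3$.

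As $O$ is outerplane, $H-Y$ is built from these pieces by adding one piece at a time along an edge of $O$, a vertex of $O$, or the empty set. The law of an independent set on a clique is determined by the probabilities of the individual vertices. Hence the laws on the pieces agree on the overlaps, and they can be glued by sampling each new piece conditionally on its overlap. By 1) of Lemma \ref{ops}, $H-Y$ has a strategy with the required demands.

Now let $y\in Y$ have $j$ neighbors on the triangle surrounding it. Subtracting their demands from $f(y)$ leaves at least $a-j(a-1)/3$. This is at least $(5-j)a/9$ if $j\leq 2$, and it equals $1\geq a/9$ if $j=3$. Corollary \ref{short} and 3) of Lemma \ref{ops} finish the proof.
\end{claimproof}

\begin{claim}\label{c3}
The triple $\left(\frac{a-2}{2},\frac a6,\frac a6\right)$ is feasible.
\end{claim}

\begin{claimproof}
Put $d_A:=(a-2)/2$ and $d:=a/6$, so that $d\leq 1\leq d_A$. The triangles containing $uv$ are nested, so we may write $A=\{x_1,\ldots,x_\ell\}$ in order of nesting. The innermost triangle bounds a face, and the outermost bounds the outer face. Hence $H[A]$ is a subgraph of the path $x_1\cdots x_\ell$, and each vertex of $B\cup C$ lies inside exactly one of the 4-cycles $Z_i:=ux_ivx_{i+1}$.

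Label the vertices of $A$ by $0$ and $1$ so that $x_i$ and $x_{i+1}$ have the same label if and only if they are nonadjacent. Divide each round into two halves of equal mass, also labeled $0$ and $1$. Choose each presented $x_i$ in the half with its label, capping its gain at $d_A$. This meets the demands on $A$.

Fix $i$ and write $x:=x_i$ and $x':=x_{i+1}$. List the common neighbors of $x$ and $x'$ on or inside $Z_i$ in their natural order as $u=y_0,y_1,\ldots,y_{t+1}=v$, and put $D_i:=\{y_1,\ldots,y_t\}$. Then $H[D_i]$ is a subgraph of the path $y_1\cdots y_t$. Within $D_i$, only $y_1$ can be adjacent to $u$ and only $y_t$ can be adjacent to $v$. We run a greedy strategy on $D_i$, using the mass in which neither $x$ nor $x'$ is chosen. Consider the following cases.

\textbf{Case 1:} $xx'\notin E(G)$.

Both $x$ and $x'$ are chosen only in the same half of each round. So each $y\in D_i$ retains at least half of its exposure, and $f(y)/2\geq(a-1)/2\geq 2d$. The order $y_1,\ldots,y_t$ is therefore greedy.

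\textbf{Case 2:} $xx'\in E(G)$.

Each $y\in D_i$ misses at most $2d_A=a-2$ of its exposure. This leaves $2\geq 2d$ if $y\in C$, and $1\geq d$ if $y\in B$. The edge $xx'$ lies inside $Z_i$ and separates $u$ from $v$ there. Hence each component of $H[D_i]$ is a path with at most one vertex of $B$, and such a vertex is an end of the path. Ordering each path from such an end, if it has one, gives a greedy order.

In both cases, the demands on $D_i$ are met. Every other vertex $z$ inside $Z_i$ lies inside one of the 4-cycles $xy_hx'y_{h+1}$. Let $j$ be the number of its neighbors on this cycle. At most one of them lies in $\{u,v\}$, and at most one lies in $\{x,x'\}$. So subtracting from $f(z)$ the demands of its neighbors in $A\cup D_i$ leaves at least
\[
a-jd-(1-d)-(d_A-d)=\frac a2+2d-jd=(5-j)d .
\]
We finish by Corollary \ref{short} and 3) of Lemma \ref{ops}, with $X=A\cup\bigcup_iD_i$.
\end{claimproof}

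Average the triples of Claims \ref{c1}, \ref{c2} and \ref{c3} with the weights $22/41$, $7/41$ and $12/41$. By 2) of Lemma \ref{ops}, the triple
\[
\left(\frac{83(a-2)}{246},\ \frac{59a-47}{246},\ \frac{149a}{738}\right)
=\left(\frac{7387}{7380},\ \frac{7381}{7380},\ \frac{22201}{22140}\right)
\]
is feasible. All three entries exceed one.
\end{proof}

\section{Levels}\label{seclev}

Given a function $h:V(G)\to\{0,1,2,\ldots\}\cup\{\infty\}$, we call $h(v)$ the \emph{level} of $v$ and write $X_t:=\{v:h(v)\geq t\}$. The second operation in the proof below is related to the closure operations of sparsity theory, such as that of \cite{Dra}. Here it is applied at all levels simultaneously.

\begin{lemma}\label{levels}
For all integers $g\geq 0$ and $R,J\geq 1$, there is a $\Delta$ with the following property. Let $G$ have Euler genus at most $g$, and let $P\subseteq V(G)$ be $(6R+4)$-scattered. Then there is a function $h$ with $h^{-1}(\infty)=P$ such that the following hold.
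\begin{enumerate}[label=L\arabic*)]
\item For each $t\geq 0$, the graph $G[X_t\setminus X_{t+2J}]$ has maximum degree at most $\Delta$.
\item For each $t\geq 1$ and each ball $Q$ of radius $R$ in $G-X_t$, at most two vertices of $X_{t+1}$ have a neighbor in $Q$. If there are two, then $G[X_t]$ contains a path of length at most $3R+2$ between them.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q:=3R+1$, $K:=1+q(18+5g)$, $\rho:=4K$ and $\Delta:=24(g+1)\rho^{2J}$. Start with $h=\infty$ on $P$ and $h=0$ elsewhere. Apply the following operations for as long as possible.
\begin{enumerate}[label=(\alph*)]
\item If $t\geq 0$ and some $v\in X_t\setminus X_{t+2J}$ has more than $\Delta$ neighbors in $X_t\setminus P$, raise $v$ to level $t+2J$.
\item Let $t\geq 1$, and let $Q$ be a set of at most $q$ vertices inducing a connected subgraph of $G-X_t$. Suppose that $Q$ has three neighbors in $X_{t+1}$, or two neighbors in $X_{t+1}$ whose distance in $G[X_t]$ exceeds $q+1$. Then raise all of $Q$ to level $t$. Call these three or two neighbors the \emph{witnesses} of $Q$.
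\end{enumerate}
If the process stops, then L1) holds. So does L2), since up to three paths of length at most $R$ from the center of a ball have at most $q$ vertices in total. It remains to show that the process stops. Each operation raises some level and lowers none, so it suffices to bound the finite levels. Fix any moment of the process and put $x_t:=|X_t\setminus P|$.

\begin{claim}\label{count}
For each $t\geq 1$, operation (b) has been applied with parameter $t$ at most $(18+5g)x_{t+1}$ times.
\end{claim}

\begin{claimproof}
The sets $Q$ used in these operations are pairwise disjoint, as each remains in $X_t$ once it has been raised. The witnesses of each $Q$ are pairwise at distance at most $q+1$ in $G$. They do not all lie in $P$, since otherwise they would be the two adjacent vertices of one component of $G[P]$. In particular, the claim holds if $x_{t+1}=0$, so assume that $x_{t+1}\geq 1$.

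Let $Y$ consist of $X_{t+1}\setminus P$ and the vertices of $P$ within distance $q+1$ of this set. Then $Y$ contains all witnesses. As $P$ is $(2q+2)$-scattered, we have $|Y|\leq 3x_{t+1}$. At most $|Y|$ of the sets $Q$ meet $Y$. Among the others, let $n_3$ have three witnesses and $n_2$ have two.

Contracting the sets with three witnesses gives a bipartite minor of $G$. Hence $3n_3\leq 2(n_3+|Y|)+2g$, that is, $n_3\leq 2|Y|+2g$.

Once a set with two witnesses has been raised, these witnesses are at distance at most $q+1$ in $G[X_t]$. So no pair of witnesses is used twice, and the pairs form the edges of a simple minor of $G$ on $Y$. Hence $n_2\leq 3|Y|+3g$.

The total is at most $6|Y|+5g\leq(18+5g)x_{t+1}$.
\end{claimproof}

A vertex whose level is exactly $t\geq 1$ was last raised either by (b) with parameter $t$, or by (a) with parameter $t-2J$. In the second case it has degree more than $\Delta$ in $G[X_{t-2J}\setminus P]$, a graph with at most $3(g+1)x_{t-2J}$ edges. By Claim \ref{count},
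\[
x_t\leq Kx_{t+1}+\frac{6(g+1)}{\Delta}\,x_{t-2J}\qquad(t\geq 1),
\]
where the last term is omitted if $t<2J$.

Let $M:=\max_{t\geq 0}\rho^tx_t$, which exists because only finitely many $x_t$ are nonzero. For $t\geq 1$, the inequality above gives $\rho^tx_t\leq M/4+M/4$. Hence $M=x_0\leq|V(G)|$. So no finite level ever exceeds $\log_\rho|V(G)|$, and the process stops.
\end{proof}

\section{Online Rounding}\label{secround}

This section turns fractional responses into single independent sets, with an error which does not depend on the number of vertices. We first define a local random choice using exponential clocks, in the manner of the correlated sampling of Kleinberg and Tardos \cite{KT}. We then make it deterministic using Blackwell's approachability rule \cite{Bla}.

For a probability distribution $\nu$ on independent sets, we write $\nu(v)$ for the probability that the set contains $v$. We say that $\nu$ \emph{involves} $v$ if $\nu(v)>0$.

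\begin{lemma}\label{round}
For all $g$, $\Delta$ and $0<\eta<1$, there is an $M$ with the following property. Let $H$ have Euler genus at most $g$ and maximum degree at most $\Delta$. Suppose that distributions $\nu_1,\nu_2,\ldots$ on the independent sets of $H$ are revealed one at a time, and that each vertex is involved in at most $k$ of them.

Then, after seeing $\nu_j$, one can choose an independent set $I_j$ of vertices involved in $\nu_j$, in such a way that, for all $v$ and $n$,
\[
|\{j\leq n: v\in I_j\}|\ \geq\ (1-\eta)\sum_{j\leq n}\nu_j(v)-M\sqrt k .
\]
\end{lemma}

\begin{proof}
Take the random partition of Theorem \ref{pad}. Let $S_1,\ldots,S_r$ be the sets which occur as parts with positive probability, and let $\pi_i$ be the probability that $S_i$ occurs. For each vertex $v$,
\[
\sum_{i:\,v\in S_i}\pi_i=1\qquad\text{and}\qquad\sum_{i:\,N[v]\subseteq S_i}\pi_i\geq 1-\eta .
\]
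Balls of radius $R:=R(g,\eta)$ have at most $b:=(\Delta+1)^R$ vertices. So each $S_i$ has at most $b$ vertices, and each vertex lies in at most $2^b$ of the sets $S_i$.

Given $\nu=\nu_j$, consider the following experiment. For each $i$, let $\xi_i=(E_i,T_i)$, where $E_i$ is exponential with rate $\pi_i$, the set $T_i$ has law $\nu$, and all these variables are independent. Among the indices $i$ with $v\in S_i$, let $i(v)$ be the one that minimizes $(E_i,i)$ lexicographically. Put
\[
I:=\{v: N[v]\subseteq S_{i(v)}\text{ and }v\in T_{i(v)}\}.
\]

Suppose that $v,w\in I$ are adjacent. Then both lie in $S_{i(v)}\cap S_{i(w)}$, so $i(v)=i(w)$. This is impossible, as $T_{i(v)}$ is independent. Thus $I$ is independent for every outcome. For $v\in S_i$, we have $\Pr[i(v)=i]=\pi_i$, and therefore $\Pr[v\in I]\geq(1-\eta)\nu(v)$.

We now fix the values of $\xi_1,\ldots,\xi_r$ in this order. Let $P_i(v)$ be the probability that $v\in I$ when $\xi_1,\ldots,\xi_i$ are fixed and the other variables are random. Let $\delta_i\in\mathbb R^{V(H)}$ be the vector $P_i-P_{i-1}$. Its entries lie in $[-1,1]$, and it vanishes outside the set of vertices of $S_i$ involved in $\nu$. For fixed $\xi_1,\ldots,\xi_{i-1}$, its mean over $\xi_i$ is zero.

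Let $e_i$ be the sum of the vectors $\delta_i$ from all earlier rounds. Since $\delta_i$ has mean zero, we can fix $\xi_i$ so that $\langle e_i,\delta_i\rangle\leq 0$. Once all the variables are fixed, let $I_j$ be the resulting set $I$.

In each round, $\|e_i\|^2$ increases by at most $\|\delta_i\|^2$, which is at most the number of involved vertices of $S_i$. Hence $\|e_i\|^2\leq bk$ at all times. In each round, the indicator of $v\in I_j$ equals $P_0(v)+\sum_{i:\,v\in S_i}\delta_i(v)$, where $P_0(v)\geq(1-\eta)\nu_j(v)$. Summing over the rounds proves the lemma with $M:=2^b\sqrt b$.
\end{proof}

\section{Completing the Proof of Theorem \ref{main}}\label{secend}

We first prove Theorem \ref{transfer}, and then deduce the results of Section 1.

\begin{proof}[Proof of Theorem \ref{transfer}]
Put
\[
\eta:=\frac{1-a_0/a}{8},\qquad J:=\lceil 1/\eta\rceil,\qquad R:=R(g,\eta).
\]
Choose $c$, independently of $g$, so that $c\log(g+2)\geq 8R+8$. Let $\Delta$ and $h$ be given by Lemma \ref{levels}, and let $M$ be given by Lemma \ref{round} for $g$, $\Delta$ and $\eta$. Put
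\[
s:=am/a_0,\qquad m':=\lfloor(1-3\eta)s\rfloor ,
\]
so that $k\geq a_0s$ and $m=(1-8\eta)s$. Choose $m_0$ so that $M\sqrt k+1\leq\eta s$ whenever $m\geq m_0$. In particular, $m'\geq(1-4\eta)s\geq m$.

For $t\geq 1$ and $y\notin X_t$, let $n_t(y)$ be the number of neighbors of $y$ in $X_{t+1}$, and put $f_t(y):=(a_0-n_t(y))s$. By L2), we have $n_t(y)\leq 2$.

\begin{claim}\label{below}
For each $t\geq 1$, the graph $G-X_t$ has an $(f_t,(1-\eta)s)$-strategy $\tau_t$ in the fractional game.
\end{claim}

\begin{claimproof}
Let $Q$ be a ball of radius $R$ in $G-X_t$, and let $Z$ be the set of its neighbors in $X_{t+1}$. We first show that $G[Q]$ has an $(f_t,s)$-strategy.

Suppose that $Z=\{u,v\}$, and let $W$ be the path between $u$ and $v$ given by L2). It is disjoint from $Q$. The graph $G[Q\cup Z]\cup W$ has radius at most $4R+3$, so it is planar by our bound on the edge-width. Thus $G[Q\cup Z]+uv$ is planar, and we apply the admissibility of $a_0$, scaled by $s$. If $|Z|\leq 1$, then $G[Q\cup Z]$ is planar for the same reason, and we add a pendant or isolated edge to serve as $uv$.

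Now apply Theorem \ref{pad} to $G-X_t$. For a fixed partition, call a vertex \emph{padded} if its closed neighborhood in $G-X_t$ lies in its own part. Each part lies in a ball of radius $R$, and padded vertices in different parts are nonadjacent. So there is a strategy for $f_t$ with demand $s$ on the padded vertices and demand zero elsewhere. Average these strategies over the partitions using 2) of Lemma \ref{ops}.
\end{claimproof}

For $i\geq 0$, define the \emph{band} $W_i:=X_{iJ}\setminus X_{(i+1)J}$.

\begin{claim}\label{bands}
For each $i\geq 0$, Painter has a strategy $\sigma_i$ in the painting game on $G[X_{iJ}]$ with the following properties.
\begin{enumerate}[label=\roman*)]
\item Each vertex of $P$ is picked whenever it is presented, and no vertex is picked more than $m'$ times.
\item A vertex which has been presented $k$ times has been picked at least $m$ times. If it lies in $W_i$, it has been picked $m'$ times.
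\end{enumerate}
\end{claim}

\begin{claimproof}
For large $i$ we have $X_{iJ}=P$, and Painter picks every presented vertex. Now suppose that $\sigma_{i+1}$ exists. Put $H:=G[W_i\cup W_{i+1}]$ and $X:=X_{(i+2)J}$. By L1), $H$ has maximum degree at most $\Delta$.

Suppose that Lister presents $U$. Painter first presents $U\cap X_{(i+1)J}$ to a simulated copy of $\sigma_{i+1}$, and obtains an independent set $I$. For each of the $J$ integers $t$ with $(i+1)J\leq t<(i+2)J$, Painter then presents
\[
U_t:=U\setminus\bigl(X_t\cup N(I\cap X_{t+1})\bigr)
\]
with mass one to a simulated copy of $\tau_t$. Its response is the law of a random independent set $T_t\subseteq U_t$.

Let $\nu^t$ be the law of $T_t\cup\bigl((I\cap X_{t+1})\setminus X\bigr)$. Thus $\nu^t$ follows the old strategy above level $t$, follows $\tau_t$ below level $t$, and ignores level $t$. Since $X\subseteq X_{t+1}$, each set in its support is an independent subset of $U\cap V(H)$ with no neighbor in $I\cap X$.

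Let $\nu$ be the average of the $J$ distributions $\nu^t$. Painter passes $\nu$ to the rule of Lemma \ref{round} for $H$, and obtains a set $I'$. The set $I'\cup(I\cap X)$ is then an independent subset of $U$. Painter picks it, leaving out any vertex of $H$ which has already been picked $m'$ times. This defines $\sigma_i$. It agrees with $\sigma_{i+1}$ on $X$, so i) holds, and ii) holds on $X$.

Let $v\in V(H)$ have been presented $k$ times. For each $t$, we bound the sum of $\nu^t(v)$ over the rounds.
\begin{itemize}
\item If $h(v)<t$, then $\sigma_{i+1}$ picks each neighbor of $v$ in $X_{t+1}$ at most $m'\leq s$ times. So $v$ has belonged to $U_t$ at least $k-n_t(v)s\geq f_t(v)$ times, and the sum is at least $(1-\eta)s\geq m'$.
\item If $h(v)>t$, then $v\in W_{i+1}$, and the sum is $m'$ by ii) applied to $\sigma_{i+1}$.
\end{itemize}

If $v\in W_i$, then the first case holds for every $t$. By Lemma \ref{round}, the number of rounds with $v\in I'$ is at least
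\[
(1-\eta)^2s-\eta s\geq(1-3\eta)s\geq m'.
\]
If $v\in W_{i+1}$, then one of the two cases holds for all but one of the $J\geq1/\eta$ values of $t$. The number of rounds with $v\in I'$ is then at least
\[
(1-\eta)^2m'-\eta s\geq(1-2\eta)(1-4\eta)s-\eta s\geq(1-7\eta)s\geq m .
\]
This proves ii).
\end{claimproof}

Since $X_0=V(G)$, the strategy $\sigma_0$ proves Theorem \ref{transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem \ref{transfer} with $a_0=149/30$, which is admissible by Theorem \ref{adm}, and with $a=4.97$. We take $c$ to be twice the constant that it provides. If $r=0$, the result follows with $P=\varnothing$.

In general, Painter can ignore surplus tokens. So we may assume that $f$ takes the values $m$, $k-m$ and $k$ on the three kinds of vertex, where $k=\lceil4.97m\rceil$. Obtain $G^+$ by placing a new vertex $z_i$ in the face bounded by $F_i$ and joining it to all vertices of $F_i$, for each $i$. Let $P:=\{z_i,p_i:1\leq i\leq r\}$.

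A cycle of length $\ell$ in $G^+$ can be perturbed to a closed curve meeting $G$ in at most $\ell$ points. So the edge-width of $G^+$ is at least the face-width of $G$. Any path between distinct components of $G^+[P]$ contains a path of $G$ between two of the $F_i$. So $P$ is scattered as required.

Painter uses the strategy of Theorem \ref{transfer} on $G^+$, after first feeding it $m$ imaginary rounds. Each of these rounds presents all the vertices $z_i$ and all vertices of the graphs $F_i-p_i$. The strategy picks every $z_i$ in these rounds, so it picks no vertex of $G$. Afterwards, each vertex $v$ of $G$ has exactly $f(v)$ tokens left, and the strategy wins the $(f,m)$-painting game on $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{planar}]
The first statement is Theorem \ref{main} with $g=r=0$. Let $m_0$ be the corresponding constant.

Let $m\geq m_0$, and give the vertices of $G[K_m]$ lists of size $k=\lceil4.97m\rceil$. Go through the colors in order. For each color, present those vertices $v$ of $G$ which have an uncolored copy whose list contains the color. Whenever Painter picks $v$, give the color to one such copy. If a vertex is presented $k$ times, then it is picked $m$ times, so all its copies are colored. A copy left uncolored at the end would have caused its vertex to be presented $k$ times, a contradiction. Hence $G[K_m]$ is $k$-choosable.

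Finally, suppose that $k/m\geq\max\{4.97,\,5-1/m_0\}$. If $m\geq m_0$, then every planar graph is $(k,m)$-paintable by the first statement. If $m<m_0$, then $k>5m-1$, so $k\geq 5m$. In this case, embed the graph in the interior of a near-triangulation and apply Lemma \ref{thom} with $d=m$. When all masses are one and $d$ is an integer, the strategy constructed in that lemma never divides a round, so it is a strategy for the painting game. Hence the strong fractional paint number of the planar graphs is at most $\max\{4.97,\,5-1/m_0\}<5$.
\end{proof}

\end{document}
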